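\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keytheorem}{Theorem}
\renewcommand{\thekeytheorem}{\Alph{keytheorem}}
\newtheorem{keycorollary}[keytheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\D}{\operatorname{D}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\git}{/\!\!/}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
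\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Perverse schobers for unbalanced wall crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donovan associated a spherical pair to a simple balanced wall crossing in geometric invariant theory, for an abelian group. I construct spherical pairs for a reductive group acting on a possibly nonlinear variety, allowing stabilizers of any rank, any number of walls, and strictly semistable points on both sides. The hypothesis is that the tangent spaces are quasi-symmetric. As a consequence, every crepant wall crossing for a torus or a quiver carries a spherical pair. For a single wall, I extend the construction from a disk to a perverse schober on the complexified space of linearizations.
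\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spherical pair, in the sense of Kapranov and Schechtman~\cite{KS}, is a categorical version of a perverse sheaf on a disk with one singular point. Donovan~\cite[Theorem~A]{D1} obtained such pairs from crepant GIT wall crossings. He assumed that the group is abelian and that the wall crossing is simple balanced: a single stratum is removed on each side, and the two strata are attached to the same fixed locus by inverse one-parameter subgroups. This forces the stabilizers on the wall to have rank at most one.

Theorem~\ref{thmA} below replaces these assumptions by a weaker condition on tangent spaces, which allows stabilizers of any rank. Theorem~\ref{thmC} replaces the disk by a complex vector space of any dimension.

\subsection{Discussion}

\subsubsection*{Windows} At an unbalanced wall the two sides have different stratifications, so their grade restriction rules cannot be compared stratum by stratum. Following \cite{HLSam,HL2,BPT}, I impose a rule for every one-parameter subgroup fixing a point. The resulting window depends on a real linearization~$\delta$.

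\subsubsection*{Construction} The main task is to show that every object on a quotient extends to an object of the window. Halpern-Leistner's theorem supplies a global candidate for the extension. Whether the candidate lies in the window is a local question, which is answered on a Luna slice by an induction on the distance from a weight to a zonotope.

\subsubsection*{Monodromy} The window jumps when $\delta$ crosses certain hyperplanes. Moving $\delta$ along a line gives spherical pairs. Moving it in all directions gives a perverse schober.

\subsection{Results}\label{sec results}

Let $X$ be a complex projective-over-affine variety with an action of a connected reductive group $G$. Stabilizers may be disconnected. Write $\D(-)$ for the bounded derived category of coherent sheaves. A \emph{linearization} is an element of $\Pic^G(X)\otimes\QQ$.

A \emph{graded point} $(x,\lambda)$ is a point of $X$ with a nontrivial one-parameter subgroup of its stabilizer. For a linearization $\delta$, write $\delta(x,\lambda)$ for the weight of $\lambda$ on the fibre at $x$. If $X$ is smooth at $x$, put
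\[
\eta(x,\lambda)=\big(\text{sum of positive $\lambda$-weights on }T_x^*X\big)-\big(\text{the same on }\mathfrak g\big).
\]

\begin{definition}
An invariant open subset $Y\subseteq X$ is \emph{quasi-symmetric} if, whenever a nontrivial torus $T$ fixes a point $x\in Y$, the variety $X$ is smooth at $x$, and the $T$-weights of $T_xX$ on each line through the origin sum to zero.
\end{definition}

For $T$ of rank one, the weight condition says that $\omega_X$ has weight zero. For any $T$, it holds if $T_xX$ is self-dual.

\begin{definition}\label{def window}
For such $Y$, the \emph{window} $\cW_Y(\delta)\subseteq \D(Y/G)$ consists of the objects $F$ such that
\begin{equation}\label{eq window}
|\mu-\delta(x,\lambda)|\le \tfrac12\,\eta(x,\lambda)
\end{equation}
for each graded point of $Y$ and each $\lambda$-weight $\mu$ of the derived fibre $F|_x$.

Given a further linearization $\ell$ and an interval $I$, define $\cW_Y(\delta+I\ell)$ by requiring each such $\mu$ to satisfy \eqref{eq window} with $\delta$ replaced by $\delta+s\ell$, for some $s\in I$.
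\end{definition}

These are thick subcategories. If $Y$ has finite stabilizers there are no conditions, and $\cW_Y(\delta)=\D(Y/G)$.

Take a segment of ample linearizations $\cM_t=\cM_0+t\ell$, for $t\in[-1,1]$, such that $X^{\sst}(\cM_t)$ is locally constant at $t=\pm1$. Put
\[
X_\pm=X^{\sst}(\cM_{\pm1}),\qquad X^\circ=\bigcup_t X^{\sst}(\cM_t).
\]
Fix a linearization $\delta$ and rational numbers $a\le b$. For small rational $\epsilon>0$, put
\begin{align*}
\cC&=\cW_{X^\circ}(\delta+[a,b]\ell), & \cW^-&=\cW_{X^\circ}(\delta+(a-\epsilon)\ell),\\
\cE_\pm&=\cW_{X_\pm}(\delta), & \cW^+&=\cW_{X^\circ}(\delta+(b+\epsilon)\ell).
\end{align*}
Let $\res_\pm$ denote restriction to $X_\pm$, and let $\cA_\pm\subseteq\cC$ be its kernel.

\begin{keytheorem}\label{thmA}
Assume that $X^\circ$ is quasi-symmetric. Then the following hold.
\begin{enumerate}
\item Each of $\cW^-$ and $\cW^+$ is carried equivalently onto $\cE_+$ by $\res_+$, and onto $\cE_-$ by $\res_-$.
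\item There are semi-orthogonal decompositions
\begin{equation}\label{eq four}
\cC=\langle\cA_+,\cW^-\rangle=\langle\cW^-,\cA_-\rangle=\langle\cA_-,\cW^+\rangle=\langle\cW^+,\cA_+\rangle .
\end{equation}
Hence $(\cA_\pm,\cC)$ is a spherical pair, and so is $(\cW^\pm,\cC)$.
\item The functor $\res_+\colon\cA_-\to\cE_+$ is spherical. Its twist is the equivalence $\cE_+\to\cE_-$ through $\cW^+$, followed by the equivalence $\cE_-\to\cE_+$ through~$\cW^-$.
\end{enumerate}
\end{keytheorem}

As in \cite{D1}, a \emph{wall crossing} is such a segment for which the semistable locus is constant for $t<0$ and for $t>0$, with finite stabilizers there. I take the quotients $X\git\pm=X_\pm/G$ to be nonempty. Call a wall crossing \emph{crepant} if, at every graded point of $X^{\sst}(\cM_0)$, the variety $X$ is smooth and $\omega_X$ has weight zero.

\begin{keycorollary}\label{corB}
A crepant wall crossing carries a spherical pair as in Theorem~\ref{thmA}, with $\cE_\pm=\D(X\git\pm)$, in each of the following cases.
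\begin{enumerate}
\item The locus $X^{\sst}(\cM_0)$ is quasi-symmetric. This includes simple balanced wall crossings for any $G$, and recovers \cite[Theorem~A]{D1}.
\item The group $G$ is a torus.
\item The variety $X$ is the space of representations of any finite quiver with dimension vector $d$, and $G=\prod_v\mathrm{GL}(d_v)/\CC^*$.
\end{enumerate}
\end{keycorollary}

Parts (2) and (3) make no assumption of balance or of quasi-symmetry. In these cases Theorem~\ref{thmA} is applied to a nearby segment with the same two quotients at its ends.

\begin{keytheorem}\label{thmC}
Let $\cM$ be ample, with $X_0=X^{\sst}(\cM)$ quasi-symmetric, and let $\Lambda\subseteq\Pic^G(X)$ be a free abelian subgroup of finite rank.
\begin{enumerate}
\item There is a locally finite $\Lambda$-invariant affine hyperplane arrangement $\cH$ in $\Lambda\otimes\RR$ such that $\cW_{X_0}(\delta)$ depends only on the face containing~$\delta$.
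\item These windows form a $\Lambda$-equivariant $\cH$-schober on $\Lambda\otimes\CC$.
\item Suppose that $\ell\in\Lambda\otimes\QQ$, and that $X^{\sst}(\cM+\epsilon\ell)$ has finite stabilizers for small $\epsilon>0$. Then the window of every chamber restricts equivalently onto $\D(X^{\sst}(\cM+\epsilon\ell)/G)$.
\end{enumerate}
\end{keytheorem}

\subsection{Earlier work}

Two cases of Theorem~\ref{thmA} are closest to it in the literature. For balanced walls and any reductive group, decompositions of the form \eqref{eq four} are due to Halpern-Leistner and Shipman~\cite[Section~3]{HLSh}. So the removal of the word `abelian' from Donovan's theorem, by itself, already follows from their work. For a quasi-symmetric \emph{linear representation} of a connected group with $\cM$ trivial, the spherical pairs at a single jump of the window and Theorem~\ref{thmC} are due to \v Spenko and Van den Bergh~\cite{SV2}, building on Halpern-Leistner and Sam~\cite{HLSam}. The present results cover unbalanced walls on nonlinear varieties, and chains of such walls. Other schobers built from Donovan's pairs appear in \cite{D2,KO}.

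Several ideas below are borrowed. Quasi-symmetry, and the use of Koszul complexes with Borel--Weil--Bott to move weights into a zonotope, come from \cite{SV1,HLSam}. Halpern-Leistner~\cite{HL2} used windows of this type, and reduction to local models, to prove equivalences for stacks with self-dual cotangent complex. P\u adurariu and Toda~\cite{PT} proved such equivalences for moduli on K3 surfaces in the presence of strictly semistable objects. Bu, P\u adurariu, and Toda~\cite{BPT} decompose the derived category of a quasi-symmetric stack into windows, ordered using a norm. Factoring a toric wall crossing into elementary ones is standard~\cite{BFK}.

\subsection{The general case}

The statement one would like is that \emph{every} crepant wall crossing carries a spherical pair. I have been unable to prove or disprove this. The case left over is that of a non-abelian group and a wall which is not quasi-symmetric and cannot be perturbed to a quasi-symmetric segment. Example~\ref{ex fail} shows that the windows of Definition~\ref{def window} can be too small there.

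\section{A simple case}

Let $E$ and $E'$ be vector bundles of rank $n$ on a smooth projective variety $B$, with $E^\vee$ and $E'$ globally generated. Let $V$ be a vector space of dimension $k\le n$, and let $G=\mathrm{GL}(V)$ act on the total space
\[
X=\operatorname{Tot}\big(\mathcal{H}om(V,E)\oplus\mathcal{H}om(E',V)\big).
\]
Take $\cM_0$ ample on $B$, and $\ell=\det V$. The wall crossing is a family of the Grassmannian flops studied in \cite{DS}. Points of the zero section have stabilizer $G$, and $k$ strata are removed on each side. For $k\geq2$ the wall crossing is therefore not simple balanced. The tangent spaces are self-dual, so Theorem~\ref{thmA} applies.

For $\delta=s\ell$, the zonotope of Section~\ref{sec windows} is the cube $[s-\frac n2,s+\frac n2]^k$. Locally over $B$, the window is generated by the irreducible representations whose $\rho$-shifted highest weights lie in this cube. There are $\binom nk$ of these for general $s$. For $s$ in a certain coset of $\ZZ$ there are $\binom{n+1}{k}$. Taking such an $s$ and $a=b=0$, the larger window is $\cC$, and its two neighbours are $\cW^\pm$.

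\section{Background}

\subsection{Spherical pairs}

In a decomposition $\langle\cA,\mathcal B\rangle$ there are no morphisms from $\mathcal B$ to $\cA$. Admissible subcategories $\cA_\pm\subseteq\cC$ form a \emph{spherical pair} \cite[Definition~3.5]{KS} if the following hold:
\begin{itemize}
\item the right adjoints to $\cA_\pm\subseteq\cC$ restrict to equivalences $\cA_\mp\to\cA_\pm$;
\item the left adjoints to $\cA_\pm^\perp\subseteq\cC$ restrict to equivalences $\cA^\perp_\mp\to\cA^\perp_\pm$.
\end{itemize}
The projection $\cA_-\to\cA_+^\perp$ is then spherical, and its twist is the composite $\cA_+^\perp\to\cA_-^\perp\to\cA_+^\perp$ \cite[Propositions~3.7, 3.8]{KS}. The following observation is from \cite[Appendix~B]{BB}.

\begin{lemma}\label{lem four}
Given decompositions \eqref{eq four}, both $(\cA_\pm,\cC)$ and $(\cW^\pm,\cC)$ are spherical pairs, and $\cA_\pm^\perp=\cW^\pm$.
\end{lemma}

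\begin{proof}
Each of the functors to be checked passes between the two complements of one subcategory, and is induced by their identifications with the quotient by that subcategory.
\end{proof}

\subsection{Schobers on arrangements}

Let $\cH$ be a locally finite real affine arrangement. Write $C'\le C$ if the face $C'$ lies in the closure of the face $C$. Faces $C_1,C_2,C_3$ are \emph{collinear} if they have a common face $C_0$, and contain points $c_i$ with $c_2\in[c_1,c_3]$.

Suppose given triangulated categories $\cW(C)$, with full inclusions $\cW(C)\subseteq\cW(C')$ for $C'\le C$. They form an \emph{$\cH$-schober} \cite{BKS}, \cite[Section~3.2]{SV2} if the following hold.
\begin{itemize}
\item[(M)] The inclusions have right adjoints. For $C_1,C_2\ge C_0$, write $\phi_{12}\colon\cW(C_1)\to\cW(C_2)$ for the inclusion in $\cW(C_0)$ followed by the adjoint.
\item[(I)] The functor $\phi_{12}$ is an equivalence if $C_1\ne C_2$ have the same affine span and share a facet.
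\item[(T)] For collinear faces, the counit gives an isomorphism $\phi_{23}\phi_{12}\to\phi_{13}$.
\end{itemize}

\subsection{Results from GIT}\label{sec git}

Let $\cM$ be ample and put $X_0=X^{\sst}(\cM)$. I use the following standard facts; see \cite{DH,Th,BFK,HL1} for the first three.

\subsubsection*{Weights} If $x\in X_0$ and $z=\lim_{t\to0}\lambda(t)x$ exists, then $\cM(z,\lambda)\ge0$, and $z\in X_0$ if equality holds. In particular $\cM$ has weight zero at every graded point of $X_0$.

\subsubsection*{Variation} For $\cM'$ near $\cM$ in a finite-dimensional space of linearizations, we have $X^{\sst}(\cM')\subseteq X_0$, with equality if $X_0$ has finite stabilizers. Along an ample segment the semistable locus changes at finitely many rational values, and each point is semistable on a closed interval, possibly empty.

For a linearization $\ell$, write $X_\ell=X^{\sst}(\cM+\epsilon\ell)$ with $\epsilon>0$ small. Then $\ell$ has weight zero at every graded point of $X_\ell$.

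\subsubsection*{Strata} The complement $X_0- X_\ell$ is a union of Kempf--Ness (KN) strata $S_i$ for $\cM+\epsilon\ell$. Each $S_i$ has a one-parameter subgroup $\lambda_i$, and a centre $Z_i$ which is open in the $\lambda_i$-fixed locus and may be taken connected. At $z\in Z_i$ we have $\ell(z,\lambda_i)<0$. If $X$ is smooth there, then $\eta_i=\eta(z,\lambda_i)$ is the weight of the determinant of the conormal bundle of $S_i$.

\subsubsection*{Charts} Let $x\in X_0$ be a smooth point whose orbit is closed in $X_0$ and whose stabilizer $H$ is infinite. The group $H$ is reductive. Luna's theorem~\cite{Luna} gives a smooth affine $H$-variety $U\ni x$, and equivariant maps
\[
G\times_HU\longrightarrow X_0,\qquad U\longrightarrow N=T_xU,\quad x\mapsto0,
\]
each of which is the base change of an \'etale map of good quotients. Both maps preserve stabilizers. Call $U$ a \emph{chart}, and write $U_\ell$ for the preimage of $X_\ell$. After shrinking $U$, any finitely many given linearizations become rational characters of $H$. The strata above pull back to a KN stratification of $G\times_HU$, because all their defining data lie over the good quotient of $X_0$.

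Suppose now that $X_0$ is quasi-symmetric. Then the images of finitely many charts contain all the graded points, and all the strata. The representation $N$ is quasi-symmetric, since $T_xX\cong N\oplus\mathfrak g/\mathfrak h$ and both $\mathfrak g$ and $\mathfrak h$ are self-dual.

Let $T\subseteq H$ be a maximal torus, let $\beta_1,\dots,\beta_n$ be the weights of $N$ with multiplicity, and let $\alpha$ run over the roots of $H$. For a cocharacter $\lambda$ of $T$, put
\[
h(\lambda)=\tfrac14\sum_i|\beta_i(\lambda)|,\qquad r(\lambda)=\tfrac14\sum_\alpha|\alpha(\lambda)|.
\]
If $\lambda$ fixes $u\in U$, then $T_uU\cong N$ as representations of $\lambda$. As $\sum\beta_i=0$, it follows that
\begin{equation}\label{eq eta}
\eta(u,\lambda)=2\big(h(\lambda)-r(\lambda)\big),
\end{equation}
independently of $u$. Windows on $U/H$ and its open substacks are defined by \eqref{eq window}. Membership of $\cW_{X_0}(\delta)$ may be tested on charts.

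\subsection{Derived categories}

\begin{theorem}[{\cite[Lemma~2.7, Theorems~2.10 and~3.29]{HL1}}]\label{thm HL}
Let $Y$ be a quasi-projective linearized $G$-variety with KN strata $S_i$, along which $Y$ is smooth. Let $Y'$ be the complement of the strata, and fix integers $w_i$.
\begin{enumerate}
\item Suppose that, for all $i$, the $\lambda_i$-weights of $E$ along $Z_i$ are at least $w_i$, and those of $F$ are less than $w_i+\eta_i$. Then
\[\RHom_{Y/G}(E,F)\cong\RHom_{Y'/G}(E,F).\]
\item Let $\cG_Y\subseteq\D(Y/G)$ consist of the objects whose $\lambda_i$-weights along $Z_i$ lie in $[w_i,w_i+\eta_i)$ for all $i$. Then restriction $\cG_Y\to\D(Y'/G)$ is an equivalence.
\end{enumerate}
\end{theorem}

\section{Windows}\label{sec windows}

In this section $X_0=X^{\sst}(\cM)$ is quasi-symmetric, and $\cW(\delta)$ means $\cW_{X_0}(\delta)$.

\begin{lemma}\label{lem arr}
Let $\Lambda\subseteq\Pic^G(X)$ be free of finite rank. There is a locally finite, rational, $\Lambda$-invariant affine arrangement $\cH$ in $\Lambda\otimes\RR$ such that $\cW(\delta)=\cW(C)$ depends only on the face $C\ni\delta$, and $\cW(C)\subseteq\cW(C')$ for $C'\le C$.

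In particular, for any linearizations $\delta$ and $\ell$, we have $\cW(\delta\pm\epsilon\ell)\subseteq\cW(\delta)$ for small $\epsilon>0$.
\end{lemma}

\begin{proof}
Take finitely many charts containing all graded points, on which $\Lambda$ is given by characters. In each chart, subdivide the real cocharacter space of $T$ by the kernels of the weights and roots. Refine this to a rational simplicial fan, and let $R$ be its set of primitive ray generators.

The lower bound in \eqref{eq window} for $\lambda$ is the upper bound for $\lambda^{-1}$, so only upper bounds need be considered. Every one-parameter subgroup of $H$ is conjugate into $T$. The cocharacters of $T$ fixing a given $u\in U$ span an intersection of kernels of weights, which is a union of cones of the fan. By \eqref{eq eta}, the function $\eta$ is linear on each cone. So it suffices to impose the upper bound for $\lambda\in R$.

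Weights are integers. Hence $\cW(\delta)$ depends only on the numbers $\lfloor\delta(\lambda)+\frac12\eta(\lambda)\rfloor$ for $\lambda\in R$, and it grows with them. Let $\cH$ consist of the hyperplanes $\delta(\lambda)+\frac12\eta(\lambda)=m$, for $m\in\ZZ$ and those $\lambda\in R$ on which $\Lambda$ does not vanish, taken over all the charts.
\end{proof}

The next proposition is the only place where the full strength of quasi-symmetry is used.

\begin{proposition}\label{prop local}
Let $U$ be a chart on which $\delta$ and $\ell$ are rational characters. Every object of $\cW_{U_\ell}(\delta)$ lies in the thick subcategory of $\D(U_\ell/H)$ generated by the restrictions of objects of $\cW_U(\delta)$.
\end{proposition}

\begin{proof}
Let $f\colon U/H^\circ\to U/H$ be the finite \'etale cover given by the identity component. Both $f^*$ and $f_*$ preserve windows, since $f^*f_*F$ is a sum of translates of $F$. Every object $E$ is a summand of $f_*f^*E$. So we may assume that $H$ is connected.

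\smallskip\noindent\emph{Step 1: bundles in the window.}
Consider the zonotope
\[
\Pi=\delta+\sum_i\big[-\tfrac14,\tfrac14\big]\beta_i .
\]
It is Weyl invariant, with support function $\delta+h$. Let $\rho$ be half the sum of the positive roots, and take $\nu\in\rho+X^*(T)$. If $\nu$ is regular, let $V_\nu$ be the irreducible representation of highest weight $\nu^+-\rho$, where $\nu^+$ is the dominant conjugate of $\nu$. Otherwise let $V_\nu=0$. Put $P_\nu=V_\nu\otimes\cO_U$.

For dominant $\lambda$, the largest $\lambda$-weight of a nonzero $V_\nu$ is $\nu^+(\lambda)-r(\lambda)$. So \eqref{eq eta} shows that $P_\nu\in\cW_U(\delta)$ whenever $\nu\in\Pi$.

Let $\cS\subseteq\D(U_\ell/H)$ be the thick subcategory generated by the restrictions of the $P_\nu$ with $\nu\in\Pi$. Let $\cK$ be the right orthogonal of $\cW_{U_\ell}(\delta)$. As $\cS\subseteq\cW_{U_\ell}(\delta)$, there are no morphisms from $\cS$ to $\cK$.

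\smallskip\noindent\emph{Step 2: moving towards $\Pi$.}
Fix a rational Weyl-invariant inner product, and let $d(\nu)$ be the distance from $\nu$ to $\Pi$. Suppose that $\nu\notin\Pi$, and let $p$ be the nearest point of $\Pi$. It is rational, so a positive multiple of $\nu-p$ is dual to a cocharacter $\lambda$. Then $p$ maximizes $\lambda$ on $\Pi$, and
\begin{equation}\label{eq outside}
\nu(\lambda)>\delta(\lambda)+h(\lambda).
\end{equation}
Call $v$ a \emph{step} if it is the sum of a nonempty subfamily of the $\beta_i$ with $\beta_i(\lambda)>0$, or minus the sum of a nonempty subfamily of those with $\beta_i(\lambda)<0$. I claim that
\begin{equation}\label{eq closer}
d(\nu-v)<d(\nu)\quad\text{for every step }v.
\end{equation}

Let $L$ be a line through the origin on which $\lambda\neq0$. By quasi-symmetry,
\[
s_L:=\sum_{\beta_i\in L,\ \beta_i(\lambda)>0}\beta_i=-\sum_{\beta_i\in L,\ \beta_i(\lambda)<0}\beta_i .
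\]
The weights on $L$ contribute the segment $[-\frac12,\frac12]s_L$ to $\Pi$. Since $p$ maximizes $\lambda$, its component in this segment is $\frac12s_L$. A step has the form $\sum_Lc_Ls_L$ with $0\le c_L\le1$, so $p-v\in\Pi$.

The distance from $\nu-v$ to $p-v$ is $d(\nu)$, and their difference is $\nu-p$. If $p-v$ were the nearest point of $\Pi$ to $\nu-v$, it would therefore maximize $\lambda$ on $\Pi$. It does not, because $v(\lambda)>0$. This proves \eqref{eq closer}.

\smallskip\noindent\emph{Step 3: a Koszul object.}
Write cocharacters additively. Put $\kappa=\lambda$ if $\ell(\lambda)<0$, and $\kappa=-\lambda$ otherwise, so that $\ell(\kappa)\le0$. Choose a Borel subgroup $B\supseteq T$ whose roots are non-negative on $\kappa$. Let $\rho_B$ be half the sum of the weights of $\mathfrak h/\mathfrak b$, so that $\rho_B(\kappa)=-r(\kappa)$.

Let $q\colon U/B\to U/H$ be the projection. By Borel--Weil--Bott, the derived pushforward under $q$ of the line bundle of weight $\nu'-\rho_B$ is a shift of $P_{\nu'}$, for each $\nu'\in\rho+X^*(T)$.

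Let $Y\subseteq U$ be the preimage of the $B$-stable subspace $N^{\kappa\ge0}$. Let $J=\{i\mid\beta_i(\kappa)<0\}$, and put
\[
K=q_*(\cO_Y\otimes\chi),\qquad
\chi=\begin{cases}\nu-\rho_B&\text{if }\kappa=-\lambda,\\ \nu-\rho_B+\sum_{i\in J}\beta_i&\text{if }\kappa=\lambda.\end{cases}
\]
Refine the Koszul resolution of $\cO_Y$ by $B$-stable flags. This presents $\cO_Y\otimes\chi$ as an iterated extension of shifts of line bundles of weights $\chi-\sum_{i\in J'}\beta_i$, one for each $J'\subseteq J$. In both cases, it follows that $K$ is an iterated extension of one shift of $P_\nu$ and of shifts of bundles $P_{\nu-v}$, where each $v$ is a step.

\smallskip\noindent\emph{Step 4: the restriction of $K$ lies in $\cK$.}
Put $Z=U^\kappa$. The map from $N^{\kappa\ge0}$ to the good quotient of $N$ factors through $N^\kappa$, and $U$ is a base change from that quotient. Hence $Y=Z\times N^{\kappa>0}$, and the projection to $Z$ takes the limit under $\kappa$.

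If $\ell(\kappa)<0$, then $\cM+\epsilon\ell$ has negative $\kappa$-weight along $Z$. So $Y$ is disjoint from $U_\ell$, and $K$ restricts to zero.

Suppose instead that $\ell(\kappa)=0$, so that $\kappa=-\lambda$. A point of $Y$ now lies in $U_\ell$ exactly when its limit does. Thus $Y_\ell:=Y\cap U_\ell$ is equal to $Z_\ell\times N^{\kappa>0}$, where $Z_\ell=Z\cap U_\ell$. For $E\in\cW_{U_\ell}(\delta)$, adjunction gives
\[
\RHom_{U_\ell/H}(E,K)=\mathrm{R}\Gamma(Y_\ell/B,\,E^\vee\otimes\chi).
\]
By \eqref{eq outside} and \eqref{eq eta},
\[
\chi(\kappa)=\nu(\kappa)+r(\kappa)<\delta(\kappa)-h(\kappa)+r(\kappa)=\delta(\kappa)-\tfrac12\eta(\kappa).
\]
Hence all $\kappa$-weights of $E^\vee\otimes\chi$ along $Z_\ell$ are negative. By the graded Nakayama lemma, locally over $Z_\ell$ this object is a finite complex of free $\cO_Y$-modules with generators of negative weight. Functions on $Y$ have non-positive weight, so $\mathrm{R}\Gamma(Y_\ell,E^\vee\otimes\chi)$ has only negative weights.

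Let $\mathfrak u$ be the nilradical of $\mathfrak b$. The cohomology of $B$ is computed by tensoring with $\bigwedge^\bullet\mathfrak u^\vee$ and taking $T$-invariants. The $\kappa$-weights of $\mathfrak u^\vee$ are non-positive, so the result is zero, as required.

\smallskip\noindent\emph{Step 5: conclusion.}
Only finitely many $\nu$ lie within a given distance of $\Pi$. By induction on $d(\nu)$, using Steps 2--4, the restriction of every $P_\nu$ lies in the triangulated category generated by $\cS$ and $\cK$. By semi-orthogonality, every object $F$ of this category fits in a triangle $S\to F\to K'$ with $S\in\cS$ and $K'\in\cK$.

Since $U$ is smooth and affine, and $H$ is reductive, the $P_\nu$ generate $\D(U_\ell/H)$ up to summands. So any $E\in\cW_{U_\ell}(\delta)$ is a summand of such an $F$. The composite $E\to F\to K'$ vanishes by the definition of $\cK$. Hence $E$ is a summand of $S$, and lies in $\cS$.
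\end{proof}

\begin{theorem}\label{thm wall}
Let $\delta$ and $\ell$ be linearizations.
\begin{enumerate}
\item Let $I,I'$ be closed bounded intervals, possibly points, with $\max I<\min I'$. For $E\in\cW(\delta+I\ell)$ and $F\in\cW(\delta+I'\ell)$, restriction gives isomorphisms
\begin{align*}
\RHom_{X_0/G}(E,F)&\cong\RHom_{X_\ell/G}(E,F),\\
\RHom_{X_0/G}(F,E)&\cong\RHom_{X_{-\ell}/G}(F,E).
\end{align*}
\item For each $s\in\QQ$, restriction $\cW(\delta+s\ell)\to\cW_{X_{\pm\ell}}(\delta)$ is essentially surjective.
\end{enumerate}
\end{theorem}

\begin{proof}
By symmetry it is enough to treat $X_\ell$. Write $\delta_i$ and $\ell_i$ for the weights of $\delta$ and $\ell$ at $(Z_i,\lambda_i)$, and recall that $\ell_i<0$.

(1) Put $m_i=\delta_i+(\max I)\ell_i-\frac12\eta_i$. The weights of $E$ along $Z_i$ are at least $m_i$. Those of $F$ are at most
\[
\delta_i+(\min I')\ell_i+\tfrac12\eta_i<m_i+\eta_i .
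\]
Apply Theorem~\ref{thm HL}(1) with $w_i=\lceil m_i\rceil$.

(2) Since $\ell$ has weight zero at graded points of $X_\ell$, the category $\cW_{X_\ell}(\delta+s\ell)$ does not depend on $s$. So restriction has the stated target, and we may take $s=0$.

Put $\delta'=\delta+\epsilon\ell$, with $\epsilon>0$ small and rational. Then $\cW(\delta')\subseteq\cW(\delta)$ by Lemma~\ref{lem arr}, and none of the numbers $\delta_i+\epsilon\ell_i-\frac12\eta_i$ is an integer. Let $w_i$ be their ceilings. The condition \eqref{eq window} for $\delta'$ along $Z_i$ then says exactly that the weights lie in $[w_i,w_i+\eta_i)$. Thus the window for $\delta'$ is contained in the category $\cG$ of Theorem~\ref{thm HL}(2), on $X_0$ and on each chart.

Let $E\in\cW_{X_\ell}(\delta)=\cW_{X_\ell}(\delta')$, and let $F\in\cG_{X_0}$ be its extension. On a chart $U$, restriction $\cG_U\to\D(U_\ell/H)$ is an equivalence. It therefore takes the thick subcategory $\cW_U(\delta')$ onto a thick subcategory. By Proposition~\ref{prop local}, this image contains the pullback of $E$. So the pullback of $F$, which lies in $\cG_U$, belongs to $\cW_U(\delta')$. This holds on every chart, and hence $F\in\cW(\delta')\subseteq\cW(\delta)$.
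\end{proof}

\section{Spherical pairs}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $t_1<\dots<t_m$ be the values at which the semistable locus changes. If there are none, then $\cC=\cW^\pm=\cE_\pm$ and there is nothing to prove.

Put $X_j=X^{\sst}(\cM_{t_j})$. Let $Y_0=X_-,\,Y_1,\dots,Y_m=X_+$ be the semistable loci on the complementary intervals. Put $X_{\le j}=X_1\cup\dots\cup X_j$. Each point is semistable on an interval, so
\[
X^\circ=X_{\le m},\qquad X_{\le j}\cap X_{j+1}=Y_j .
\]
By Lemma~\ref{lem arr}, applied to each $X_j$, we have $\cW^\pm\subseteq\cC$. The functors $\res_\pm$ send $\cC$ to $\cE_\pm$, because $\ell$ has weight zero at graded points of $X_\pm$.

\smallskip\noindent\emph{Morphisms.}
Let $E\in\cW^-$ and $F\in\cC$, and write $R(Y)=\RHom_{Y/G}(E,F)$. By Theorem~\ref{thm wall}(1), the map $R(X_j)\to R(Y_j)$ is an isomorphism for each $j$. I claim that the same holds for $R(X_{\le j})\to R(Y_j)$. Given this for $j$, the Mayer--Vietoris triangle
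\[
R(X_{\le j+1})\longrightarrow R(X_{\le j})\oplus R(X_{j+1})\longrightarrow R(Y_j)
\]
shows that $R(X_{\le j+1})\cong R(X_{j+1})\cong R(Y_{j+1})$. The claim follows by induction, and so $R(X^\circ)\cong R(X_+)$.

The same argument, run in the appropriate direction along the chain, treats three further cases. Altogether:
\begin{itemize}
\item $\res_+$ preserves $\RHom$ from $\cW^-$ to $\cC$, and from $\cC$ to $\cW^+$;
\item $\res_-$ preserves $\RHom$ from $\cW^+$ to $\cC$, and from $\cC$ to $\cW^-$.
\end{itemize}
In particular both functors are fully faithful on $\cW^-$ and on $\cW^+$.

\smallskip\noindent\emph{Objects.}
Let $s$ be $a-\epsilon$ or $b+\epsilon$. By Theorem~\ref{thm wall}(2), an object of $\cE_+$ extends to an object of $\cW_{X_m}(\delta+s\ell)$. The restriction of this extension to $Y_{m-1}$ lies in $\cW_{Y_{m-1}}(\delta)$, so it extends in turn to $\cW_{X_{m-1}}(\delta+s\ell)$. Continue down the chain, gluing at each stage along the intersection $Y_j$. The result lies in $\cW_{X^\circ}(\delta+s\ell)$. The same works starting from $\cE_-$, and (1) is proved.

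\smallskip\noindent\emph{Decompositions.}
Given $F\in\cC$, choose $E\in\cW^-$ with $\res_+E\cong\res_+F$. This isomorphism lifts to a morphism $E\to F$, whose cone lies in $\cA_+$. Also $\RHom(\cW^-,\cA_+)=0$, since it may be computed on $X_+$. Thus $\cC=\langle\cA_+,\cW^-\rangle$. The other three statements about morphisms give the other three decompositions in the same way, and Lemma~\ref{lem four} completes the proof of (2).

The projection $\cC\to\cA_\pm^\perp=\cW^\pm$ changes an object by a cone in $\cA_\pm$, so it is identified with $\res_\pm$. Now (3) follows from the general description of the spherical functor of a pair.
\end{proof}

\subsection{Simple balanced walls}

For a wall crossing we have $X^\circ=X^{\sst}(\cM_0)$, so the first sentence of Corollary~\ref{corB}(1) is immediate. The following proposition gives the second.

Recall that for a simple balanced wall crossing, $X^\circ- X_\pm$ is a single stratum $S_\pm$. The two strata have a common centre $Z$, one-parameter subgroups $\lambda_+=\lambda_-^{-1}$, and a common Levi subgroup $L$.

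\begin{proposition}
Take a simple balanced wall crossing for any $G$, with $X$ smooth along $Z$ and $\omega_X$ of weight zero on $Z$. Then $X^\circ$ is quasi-symmetric.

Let $\eta$ be the common width of the two strata. Given $w\in\ZZ$, take $a=b=0$, and let $\delta\in\QQ\ell$ have $\lambda_-$-weight $w+\frac12\eta$ on $Z$. Then $\cC$ consists of the objects with $\lambda_-$-weights in $[w,w+\eta]$ along $Z$. The categories $\cA_-$ and $\cA_+$ are equivalent to the subcategories of $\D(Z/L)$ of $\lambda_-$-weight $w$ and $w+\eta$, respectively. The equivalences $\cA_\mp\to\cA_\pm$ are given by tensoring with $\det\mathcal N_{S_\pm}X|_Z[-\operatorname{codim}S_\pm]$.
\end{proposition}

\begin{proof}
A closed orbit in $X^\circ$ with infinite stabilizer lies in $S_+$, so it contains a point $x\in Z$. Let $T$ be a maximal torus of $H=G_x$. Since $X_+$ is nonempty, the space $T_xX/T_xS_+$ has a weight $\beta$. Let $T'$ be the identity component of $\ker\beta$.

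The fixed locus of $T'$ is smooth at $x$, and its tangent space is not contained in $T_xS_+$. So it meets $X_+$, which forces $T'$ to be trivial. Hence $H$ has rank one. The rational character $\ell$ of $H$ is nonzero on $\lambda_-$, so $H^\circ$ is the image of $\lambda_-$.

Now $Z$ is open in the $\lambda_-$-fixed locus. After shrinking a chart at $x$, all its $H^\circ$-fixed points therefore map to $Z$. So every graded point of $X^\circ$ is conjugate to a point of $Z$, with a rational multiple of $\lambda_-$, and its stabilizer has rank one. This gives quasi-symmetry and the description of $\cC$.

By \cite[Lemmas~2.2, 2.3]{HLSh}, with the shift noted in \cite{D1}, the category $\cA_\pm$ is the image of a fully faithful functor $\iota_\pm$ from the stated weight subcategory. The left adjoint of $\iota_\pm$ restricts to $Z/L$ and takes the component of lowest allowed $\lambda_\pm$-weight. The right adjoint takes the component of highest allowed weight, and tensors by the stated shifted line bundle.

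The highest weight for $\lambda_\pm$ is the lowest for $\lambda_\mp$. So, up to that tensor product, the right adjoint of $\iota_\pm$ is the left adjoint of $\iota_\mp$. Its composite with $\iota_\mp$ is therefore the tensor product itself.
\end{proof}

\begin{remark}
The last paragraph also proves, for non-abelian $G$, the computation of these equivalences which is left open in a remark in \cite[Section~4]{D1}.
\end{remark}

\subsection{Tori and quivers}

\begin{proof}[Proof of Corollary~\ref{corB}(2) and (3)]
Let $\xi$ be a small rational character of $G$, and consider the segment
\[
\cM'_t=\cM_0+c(t\ell+\xi),\qquad t\in[-1,1].
\]
Take $c>0$ small and rational, and then $\xi$ small enough. All semistable loci along the segment then lie in $X^{\sst}(\cM_0)$, and near its ends they are $X_\pm$. It suffices to show that their union is quasi-symmetric for general $\xi$.

Let a nontrivial torus $T$ fix a point $x$ of this union. Both $\cM_0$ and some $\cM'_t$ have weight zero there. Hence
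\begin{equation}\label{eq perturb}
(t\ell+\xi)|_{T}=0\quad\text{on the fibre at }x .
\end{equation}

(2) Let $G$ be a torus. We may enlarge $T$ to the identity component of $G_x$. Only finitely many pairs $(T,\ell|_T)$ then occur, and restriction of rational characters from $G$ to $T$ is surjective. So we may choose $\xi$ such that $\xi|_T\notin\QQ\,\ell|_T$ whenever $\dim T\ge2$. By \eqref{eq perturb} all stabilizers along the segment have rank at most one. Quasi-symmetry then follows from crepancy.

(3) Let $Q_0$ be the set of vertices, where we may assume that every $d_v$ is positive. The rational characters of $G$ are the linear forms on $\QQ^{Q_0}/\QQ d$. Finitely many subspaces of this quotient are spanned by dimension vectors $e\le d$. Choose $\xi$ so that, on each such subspace of dimension at least two, it is not a multiple of $\ell$.

The preimage of $T$ in $\prod_v\mathrm{GL}(d_v)$ splits the representation $x$ into weight spaces. These are direct summands, with weights $w_j$ and dimension vectors $e_j$. The one-parameter subgroup scaling a single summand fixes $x$, so $t\ell+\xi$ vanishes on each $e_j$, as in \eqref{eq perturb}. By the choice of $\xi$, the $e_j$ span a space $\Sigma$ of dimension at most two. It contains $d=\sum e_j$.

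Put $A(e,e')=\sum_{u\to v}e_ue'_v$, the sum being over arrows. Then
\[
T_xX=\bigoplus_{j,k}\ (w_k-w_j)^{\oplus A(e_j,e_k)} .
\]
Crepancy for the subgroup scaling the $j$th summand says that $A(d,e_j)=A(e_j,d)$. So $d$ lies in the radical of the antisymmetrization of $A$ on $\Sigma$. An antisymmetric form with nonzero radical on a space of dimension at most two is zero. Hence $A$ is symmetric on $\Sigma$, and $T_xX$ is self-dual.
\end{proof}

\section{Schobers in higher dimension}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Part (1) is Lemma~\ref{lem arr}, which also gives the inclusions between windows. Tensoring by a line bundle $\mathcal L\in\Lambda$ sends $\cW(\delta)$ to $\cW(\delta+\mathcal L)$ and commutes with these inclusions. This provides the equivariance.

For rational $\delta$ and $\ell$, apply Theorem~\ref{thmA} to a short segment through $\cM$ in the direction $\ell$, with $a=b=0$. Then $X^\circ=X_0$, and we obtain
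\begin{equation}\label{eq face}
\cW(\delta)=\langle\cA_-,\cW(\delta+\epsilon\ell)\rangle=\langle\cW(\delta-\epsilon\ell),\cA_-\rangle .
\end{equation}
If $\delta$ lies in a chamber then $\cW(\delta)=\cW(\delta+\epsilon\ell)$, so (3) follows from Theorem~\ref{thmA}(1). It remains to check the three axioms.

(M) Given $C'\le C$, choose a rational $\delta\in C'$, and a rational $\ell$ with $\delta+\ell\in C$. The first decomposition in \eqref{eq face} gives the right adjoint.

(I) Choose $\delta$ in the common facet, and $\ell$ with $\delta-\epsilon\ell\in C_1$ and $\delta+\epsilon\ell\in C_2$. By \eqref{eq face}, the functor $\phi_{12}$ passes between the two complements of $\cA_-$, so it is an equivalence.

(T) Let $C_1,C_2,C_3$ be collinear, with common face $C_0$. If $C_2$ equals $C_1$ or $C_3$ the claim is formal, so assume otherwise.

Choose a rational point $c_0\in C_0$. The sets $\RR_{>0}(C_i-c_0)$ are relatively open rational polyhedral cones. By collinearity they contain vectors $u_i$ with $u_2=u_1+u_3$, and these may be chosen rational. Rescaling them, we find rational points $\delta\in C_1$ and $\delta+\ell\in C_3$ with $\delta+\frac12\ell\in C_2$. Write $\cW_s=\cW(\delta+s\ell)$.

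Let $F\in\cW_0$. By Theorem~\ref{thm wall}(2), there is an object $F'\in\cW_{1/2-\epsilon}\subseteq\cW_{1/2}$ with the same restriction to $X_{-\ell}$ as $F$. By Theorem~\ref{thm wall}(1), the isomorphism of restrictions extends to a morphism $g\colon F'\to F$.

Let $E\in\cW_s$ with $s\ge\frac12$. By Theorem~\ref{thm wall}(1) again, both $\RHom(E,F')$ and $\RHom(E,F)$ may be computed on $X_{-\ell}$. So $g$ induces an isomorphism between them. The case $s=\frac12$ identifies $g$ with the counit $\phi_{12}F\to F$. The case $s=1$ shows that this counit induces an isomorphism $\phi_{23}\phi_{12}F\to\phi_{13}F$.
\end{proof}

\section{Examples}

\begin{example}
Let $X$ be smooth, with a $G$-invariant holomorphic symplectic form. For instance, take the cotangent bundle of a flag variety of a reductive group containing $G$. Every tangent space is self-dual under the stabilizer, so $X$ is quasi-symmetric. Theorem~\ref{thmA} then gives a spherical pair relating the quotients of $X$ for any two ample linearizations with finite stabilizers, however many walls separate them. The chambers in between may have strictly semistable points.
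\end{example}

\begin{example}
Let $G$ act on $X=G^g\times V\times V^\vee$, by conjugation on the first factor and through a representation $V$ on the others. The tangent spaces are again self-dual. Take $\cM$ trivial, and let $\Lambda$ be the character group of $G$. Theorem~\ref{thmC} gives an equivariant perverse schober on $\Lambda\otimes\CC$. The case $g=0$ is covered by \cite{SV2}.
\end{example}

\begin{example}
Let $(\CC^*)^2$ act on $\CC^{3n}$ with weights $(1,0)$, $(0,1)$ and $(-1,-1)$, each repeated $n$ times. Take $\cM_0$ trivial and $\ell=(2,1)$. This wall crossing is crepant, but it is neither simple balanced nor quasi-symmetric. It carries a spherical pair by Corollary~\ref{corB}(2).
\end{example}

\begin{example}\label{ex fail}
This example shows that quasi-symmetry cannot be weakened to crepancy in Theorem~\ref{thmA}. Let $G=\mathrm{GL}_2$, with standard representation $V$, and put
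\[
X=V^{\oplus3}\oplus(V\otimes{\det}^{-2}).
\]
Take $\cM_0$ trivial and $\ell=\det$. This is a crepant wall crossing, and both quotients are isomorphic to $T^*\PP^2$.

Every linearization has the form $\delta=s\ell$. Suppose that $2s\notin\ZZ$, and define $\cW_X(\delta)$ by \eqref{eq window}. At the origin, the cocharacters $(1,-1)$, $(2,-1)$ and $(1,0)$ have $\eta=2$, $3$ and $2$ respectively.

The first cocharacter allows only the representations $\det^m$ and $V\otimes\det^m$ in the fibre of an object of the window. On $V\otimes\det^m$ the second has weights $m+2$ and $m-1$, which would force $s=m+\frac12$. The third then leaves only two values of $m$.

The class of an object in $K_0(X/G)$ is determined by its derived fibre at the origin. So the window spans a subgroup of rank at most two in $K_0(T^*\PP^2)\cong\ZZ^3$, and restriction is not essentially surjective.

This wall crossing is a Mukai flop, so its two sides are derived equivalent. The example therefore limits the construction given here, and does not rule out a spherical pair built from other windows.
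\end{example}

\end{document}
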